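\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Carnot Diophantine exponent]{A short proof of the Diophantine exponent theorem for Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J83, Secondary 22E25, 53C17}
\keywords{Carnot group, Diophantine approximation, Heisenberg group}

\begin{document}

\begin{abstract}
Lukyanenko and Vandehey showed that a rational Carnot group of Hausdorff dimension $Q$ has Diophantine exponent $(Q+1)/Q$, and counted the rational approximations of a typical point. We give a short, self-contained proof of both results. It rests on the fact that the rational points with a given denominator form a subgroup, so that the correlation between two denominators is controlled by the number of lattice points in one ball.

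The shape of the ball plays no role. The precise asymptotic count, previously obtained for weighted infinity metrics, therefore holds for the Carnot metric as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Carnot groups and Diophantine approximation}
Consider a rational Carnot group $G$ of Hausdorff dimension $Q$, with integer lattice $G(\Z)$ and dilations $\delta_r$. Give it any homogeneous metric $d$, for instance a Carnot metric or a weighted infinity metric, and let $\omega$ be the volume of the unit ball (the terminology is recalled in \S\ref{sec:defs}). Lukyanenko and Vandehey \cite{LV} determined how well a typical point of $G$ is approximated by the rational points $\delta_q^{-1}p$. Our aim is a simpler proof of their theorem:

\begin{thm}[Carnot Diophantine exponent]\label{thm:exponent}
Fix $C>0$ and $\alpha\in\R$. For almost every $g\in G$, the number of solutions of
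\begin{equation}\label{eq:dio}
d(g,\delta_q^{-1}p)<Cq^{-\alpha},\qquad (p,q)\in G(\Z)\times\N,
\end{equation}
is infinite if $\alpha\le \alpha(G):=(Q+1)/Q$, and finite if $\alpha>\alpha(G)$.
\end{thm}

As in \cite{LV}, the existence of solutions comes with a count:

\begin{thm}[Count of rational approximations]\label{thm:count}
Fix $C>0$, and let $A(g,N)$ count the solutions of \eqref{eq:dio} with $\alpha=\alpha(G)$ and $q\le N$. Then $A(g,N)\sim\omega C^Q\log N$ for almost every $g$. If $Q\ge2$, then moreover, for each $\epsilon>0$ and almost every $g$,
\begin{equation}\label{eq:count}
A(g,N)=\omega C^Q\log N+O\bigl((\log N)^{1/2}(\log\log N)^{3/2+\epsilon}\bigr).
\end{equation}
\end{thm}

These statements contain Theorems 1.1, 1.2, 2.1 and 2.2 of \cite{LV} (we use the arXiv numbering). There, \eqref{eq:count} is stated for $Q\ge3$ and weighted infinity metrics, and for the Carnot metric only the order of magnitude of $A(g,N)$ is found. The results of \cite{LV} on the Siegel height concern a different approximation problem, which we do not discuss.

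\begin{remark}
Spheres are null sets, so $<$ may be replaced by $\le$ in \eqref{eq:dio}. Because $C$ is arbitrary, Theorem \ref{thm:exponent} and the estimate $A(g,N)\asymp\log N$ carry over to every metric bi-Lipschitz to $d$.
\end{remark}

\subsection{Other approaches}
The only earlier proof known to us for non-commutative $G$ is that of \cite[\S2]{LV}. We keep its general plan, the second moment method, which Schmidt \cite{Schmidt} used to count approximations in $\R^n$. The difficulty lies in bounding the overlap between the solution sets for two denominators, with the correct leading constant.

In \cite{LV} this is done in coordinates, in detail for the first Heisenberg group and with indications for other groups. The balls are taken to be boxes, shown to be disjoint, and rearranged across the boundary of a fundamental domain. Intersecting pairs are then counted through a linear Diophantine inequality in each coordinate. A case distinction leaves three error sums, whose treatment uses Euler's function and the divisor bound.

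We replace these steps by one change of variables (Lemma \ref{lem:second}). Write $\Gamma_q=\delta_q^{-1}G(\Z)$. For $u\in\Gamma_k$ and $v\in\Gamma_q$, the quotient $v^{-1}u$ lies in $\Gamma_{\lcm(k,q)}$ and determines the pair $(u,v)$ up to translation by $\Gamma_{\gcd(k,q)}$. Counting close pairs thus amounts to counting lattice points in a ball, and a comparison of volumes does that. Summing the errors then requires only the convergence of $\sum b^{-3/2}$ and $\sum b^{-2}$.

The ingredients have classical sources. In $\R^n$, sorting pairs of fractions by their difference underlies the overlap estimates of Schmidt \cite{Schmidt} and Gallagher \cite{Gallagher}; see \cite[\S2]{AHR} for a recent account of such estimates. The comparison of volumes is Gauss's argument for the circle problem. The passage from a variance bound to \eqref{eq:count} is the dyadic argument of Rademacher--Menshov and G\'al--Koksma, which \cite{LV} quotes from \cite[Lemma 1.5]{Harman}. The treatment of $G=\R$ is a simplified form of Schmidt's. We prove what we need of each.

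\subsection{Structure of the paper}
We set up the lattices $\Gamma_q$ in \S\ref{sec:defs} and prove the finiteness half of Theorem \ref{thm:exponent} in \S\ref{sec:upper}. Theorem \ref{thm:count}, which implies the other half, is proved in \S\ref{sec:lower} for $G\neq\R$ and in \S\ref{sec:line} for $G=\R$. In \S\ref{sec:further} we record a Khintchine-type theorem that follows from the same lemma.

\subsection{Asymptotic notations}
The symbols $O$, $\ll$, $\asymp$ and $\sim$ have their usual meanings. Implicit constants may depend on $G$, $d$, $C$ and $\epsilon$, and in almost-everywhere statements also on $g$.

\section{Diophantine approximation in Carnot groups}

\subsection{Carnot groups}\label{sec:defs}
In exponential coordinates, a Carnot group is the space $G=\R^{n_1}\times\dots\times\R^{n_s}=\R^n$ with identity $0$ and a group law whose $i$th layer reads
\begin{equation}\label{eq:law}
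(xy)_i=x_i+y_i+P_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1})
\end{equation}
for polynomial maps $P_i$. The dilations $\delta_r(x)=(rx_1,r^2x_2,\dots,r^sx_s)$ are automorphisms. Lebesgue measure $|\cdot|$ is left-invariant, and $\delta_r$ multiplies it by $r^Q$, where $Q=\sum_i in_i$ is the Hausdorff dimension. We assume that $G$ is \emph{rational}: the coordinates are chosen so that the $P_i$ have integer coefficients. The integer points then form a subgroup $G(\Z)$.

A metric $d$ on $G$ is \emph{homogeneous} if it is left-invariant, induces the usual topology, and satisfies $d(\delta_rg,\delta_rh)=r\,d(g,h)$. Its open balls have volume $|B(g,r)|=\omega r^Q$, with $0<\omega<\infty$.

For $q\in\N$, the subgroup $\Gamma_q=\delta_q^{-1}G(\Z)$ consists of the points whose $i$th layer has coordinates in $q^{-i}\Z$ for every $i$. Hence
\begin{equation}\label{eq:groups}
\Gamma_k\cap\Gamma_q=\Gamma_{\gcd(k,q)},\qquad \Gamma_k\cup\Gamma_q\subset\Gamma_{\lcm(k,q)}.
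\end{equation}
Put $X=[0,1)^n$ and $D=\sup_{x\in X}d(0,x)<\infty$.

\begin{lemma}\label{lem:lattice}
Let $h\in G$, $q\in\N$ and $r>0$.
\begin{enumerate}
\item[(a)] Exactly $q^Q$ elements $v\in\Gamma_q$ satisfy $vh\in X$.
\item[(b)] The ball $B(h,r)$ contains at most $\omega(qr+D)^Q$ points of $\Gamma_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Once $v_1,\dots,v_{i-1}$ are chosen, \eqref{eq:law} confines each coordinate of $v_i$ to a half-open interval of length $1$. Such an interval contains $q^i$ points of $q^{-i}\Z$.

(b) Applying $\delta_q$, we may take $q=1$. By (a), the sets $pX$ with $p\in\Gamma_1$ partition $G$. Each has volume $1$, and those with $p\in B(h,r)$ lie in $B(h,r+D)$.
\end{proof}

\subsection{Upper bound for $\alpha(G)$: the first moment}\label{sec:upper}
Given any radii $\rho_q>0$, define
\[
f_q(g)=\#\bigl(\Gamma_q\cap B(g,\rho_q)\bigr).
\]
For $\rho_q=Cq^{-\alpha}$ this is the number of solutions of \eqref{eq:dio} with denominator $q$. Each $f_q$ is invariant under left translation by $\Gamma_1\subset\Gamma_q$, so all our almost-everywhere statements need only be proved on $X$. Substituting $g=vh$ and using Lemma \ref{lem:lattice}(a), we find
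\begin{equation}\label{eq:first}
\mu_q:=\int_Xf_q=\sum_{v\in\Gamma_q}\int_{B(0,\rho_q)}\mathbf 1_X(vh)\,dh=\omega(q\rho_q)^Q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exponent} for $\alpha>\alpha(G)$]
With $\rho_q=Cq^{-\alpha}$, the series $\sum\mu_q=\omega C^Q\sum q^{Q(1-\alpha)}$ converges. So $\sum f_q$ is integrable on $X$, and therefore finite almost everywhere.
\end{proof}

\subsection{Lower bound for $\alpha(G)$ and counting solutions}\label{sec:lower}
A solution of \eqref{eq:dio} for $\alpha(G)$ is also a solution for each smaller exponent, so it remains to prove Theorem \ref{thm:count}. The substitution that gave the first moment also bounds the second.

\begin{lemma}[Overlap estimate]\label{lem:second}
For any radii and all $k,q\in\N$,
\[
\int_Xf_kf_q\le\mu_q\cdot\omega\Bigl(k\rho_k+D\,\frac{\gcd(k,q)}{q}\Bigr)^Q.
\]
\end{lemma}

Without the term containing $D$, the right side would be exactly $\mu_q\mu_k$.

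\begin{proof}
Let $m=\gcd(k,q)$ and $\ell=\lcm(k,q)$. A pair $(u,v)\in\Gamma_k\times\Gamma_q$ contributes to the integral the amount
\[
|X\cap B(v,\rho_q)\cap B(u,\rho_k)|=\int_{B(0,\rho_q)\cap B(w,\rho_k)}\mathbf 1_X(vh)\,dh,
\]
where $w=v^{-1}u$ lies in $\Gamma_\ell$ by \eqref{eq:groups}. If $(u',v')$ has the same quotient $w$, then
\[
v'v^{-1}=u'u^{-1}\in\Gamma_q\cap\Gamma_k=\Gamma_m.
\]
So for fixed $w$ the element $v$, which determines the pair, stays in one coset $\Gamma_mv_0$. By Lemma \ref{lem:lattice}(a), applied to $v_0h$, the sum of $\mathbf 1_X(vh)$ over this coset is $m^Q$. Therefore
\begin{equation}\label{eq:unfold}
\int_Xf_kf_q\le m^Q\sum_{w\in\Gamma_\ell}|B(0,\rho_q)\cap B(w,\rho_k)|.
\end{equation}
By Lemma \ref{lem:lattice}(b), a point lies in at most $\omega(\ell\rho_k+D)^Q$ of the balls $B(w,\rho_k)$. The right side of \eqref{eq:unfold} is thus at most $m^Q\cdot\omega\rho_q^Q\cdot\omega(\ell\rho_k+D)^Q$. Since $m\ell=kq$, this is the stated bound.
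\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} for $Q\ge2$]
Take $\rho_q=Cq^{-1-1/Q}$, so that $\mu_q=\omega C^Q/q$ and $A(g,N)=\sum_{q\le N}f_q(g)$.

We first bound the variance. For $k\le q$, write $k=ma$ and $q=mb$ with $m=\gcd(k,q)$. Apply Lemma \ref{lem:second} and the inequality $(x+y)^Q-x^Q\le2^Q(x^{Q-1}y+y^Q)$ with $x=Ck^{-1/Q}$ and $y=D/b$. As $Q\ge2$, we have $x^{Q-1}\ll k^{-1/2}$ and $y^Q\ll b^{-2}$. So for a constant $c$,
\begin{equation}\label{eq:cov}
\int_X(f_k-\mu_k)(f_q-\mu_q)\le\frac{c}{mb}\Bigl(\frac1{(ma)^{1/2}\,b}+\frac1{b^2}\Bigr).
\end{equation}
The sum of the right side over $1\le a\le b$ is at most
\[
\frac{2c}{(mb)^{3/2}}+\frac{c}{mb^2}.
\]
Now sum over all $m,b$ with $2^j\le mb<2^{j+1}$. Since $\sum_{z\le m<2z}1/m\le1$ for every $z>0$, the total is at most $2c\,\zeta(3/2)^2+c\,\zeta(2)$, whatever the value of $j$. Expanding the square, we conclude that for every finite set $I$ of non-negative integers,
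\begin{equation}\label{eq:var}
\int_XY_I^2\ll\#I,\qquad\text{where } Y_I=\sum_{j\in I}\ \sum_{2^j\le q<2^{j+1}}(f_q-\mu_q).
\end{equation}

The standard dyadic argument finishes the proof. For $t\ge1$, let $V_t$ be the sum of $Y_I^2$ over the intervals $I=[i2^e,(i+1)2^e)\subset[0,2^t)$, where $i,e\ge0$ are integers. Their lengths add up to $(t+1)2^t$, so by \eqref{eq:var} the function $\sum_t2^{-t}t^{-2-2\epsilon}V_t$ is integrable on $X$. Hence $V_t(g)\ll2^tt^{2+2\epsilon}$ for almost every $g$. If $2^{t-1}\le J<2^t$, the binary expansion of $J$ splits $[0,J)$ into at most $t$ of these intervals, and Cauchy--Schwarz gives $Y_{[0,J)}(g)^2\le tV_t(g)\ll2^tt^{3+2\epsilon}$. In other words, as $J\to\infty$,
\[
A(g,2^J-1)=\omega C^Q\log 2^J+O\bigl(J^{1/2}(\log J)^{3/2+\epsilon}\bigr).
\]
Since $A(g,N)$ is non-decreasing in $N$, \eqref{eq:count} follows.
\end{proof}

\subsection{The real line}\label{sec:line}
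The one remaining group is $\R$, for which Theorem \ref{thm:count} is classical \cite{Erdos,Schmidt}. It lies outside the range $Q\ge3$ of the argument in \cite{LV}, and we include it for completeness. Here repeated fractions inflate the variance, so, following Schmidt, we limit the repetitions.

\begin{proof}[Proof of Theorem \ref{thm:count} for $Q=1$]
After rescaling $C$, the metric is the usual one, $\rho_q=C/q^2$ and $\mu_q=2C/q$. Fix a large $N$, and put $A=A(\cdot,N)$, $L=\sum_{q\le N}\mu_q$ and $K=\lceil L^{1/2}\rceil$. Let $A'$ count only the solutions with $\gcd(p,q)\le K$. Any other solution has the form $(jp',jq')$ with $j>K$, so \eqref{eq:first}, used with denominator $q'$ and radius $\rho_{jq'}$, gives
\[
\int_X(A-A')\le\sum_{j>K}\sum_{q'\le N}2q'\rho_{jq'}\le L/K.
\]

Let $R$ count the ordered pairs of solutions that represent different numbers. The denominators $k,q$ contribute to $\int_XR$ at most the part of \eqref{eq:unfold} with $w\ne0$. The function $\phi(w)=|B(0,\rho_q)\cap B(w,\rho_k)|$ is non-increasing in $|w|$, so this part is
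\[
m\sum_{0\ne w\in\ell^{-1}\Z}\phi(w)\le m\ell\int_\R\phi=4kq\rho_k\rho_q=\mu_k\mu_q.
\]
Thus $\int_XR\le L^2$. As $A'$ counts each rational at most $K$ times, $A'^2\le R+KA$, and
\[
\int_X(A'-L)^2\le(L^2+KL)-2L(L-L/K)+L^2\ll L^{3/2}.
\]
Altogether $\int_X|A/L-1|\ll L^{-1/4}$. This is summable along $N=2^{t^8}$, $t\in\N$, so $A/L\to1$ almost everywhere along that sequence. Consecutive values of $L$ in the sequence have ratio tending to $1$, and monotonicity gives $A\sim L\sim2C\log N$ along all $N$.
\end{proof}

\subsection{Further improvements to the theorem}\label{sec:further}
If no count is wanted, one can pass from Lemma \ref{lem:second} to Theorem \ref{thm:exponent} more quickly when $Q\ge3$, which includes every non-commutative $G$. This route allows arbitrary radii, and gives the Carnot analogue of Gallagher's theorem \cite{Gallagher}.

\begin{thm}[Khintchine's theorem without monotonicity]
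Let $Q\ge3$ and let $\rho_q>0$ be arbitrary. For almost every $g$, the inequality $d(g,\delta_q^{-1}p)<\rho_q$ has infinitely many solutions $(p,q)$ if $\sum(q\rho_q)^Q$ diverges, and finitely many otherwise.
\end{thm}

\begin{proof}
The convergent case follows from \eqref{eq:first}. Otherwise, put $S_N=\sum_{q\le N}f_q$ and $L_N=\sum_{q\le N}\mu_q\to\infty$. Given $\eta>0$, we have $(x+y)^Q\le(1+\eta)x^Q+O_\eta(y^Q)$ for $x,y\ge0$, so Lemma \ref{lem:second} gives
\[
\int_Xf_kf_q\le(1+\eta)\mu_k\mu_q+O_\eta(\mu_qb^{-Q}),
\]
where $b$ is the reduced denominator of $k/q$. For fixed $q$, at most $b$ values $k\le q$ give the same $b$, and $\sum b^{1-Q}<\infty$. Hence $\int_X(S_N/L_N-1)^2\le\eta+O_\eta(1/L_N)$. So $S_N/L_N\to1$ in $L^2(X)$, and almost everywhere along a subsequence. In particular $\sum f_q=\infty$ almost everywhere.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AHR}
D.~Allen, M.~Hauke-Treuer and F.~A.~Ram\'irez, \emph{The inhomogeneous Khintchine Theorem in dimension two}, preprint (2026), arXiv:2605.19582.

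\bibitem{Erdos}
P.~Erd\H{o}s, \emph{Some results on diophantine approximation}, Acta Arith. \textbf{5} (1959), 359--369.

\bibitem{Gallagher}
P.~X.~Gallagher, \emph{Metric simultaneous diophantine approximation II}, Mathematika \textbf{12} (1965), 123--127.

\bibitem{Harman}
G.~Harman, \emph{Metric number theory}, London Math. Soc. Monographs (N.S.), vol.~18, Clarendon Press, Oxford, 1998.

\bibitem{LV}
A.~Lukyanenko and J.~Vandehey, \emph{Intrinsic Diophantine approximation in Carnot groups and in the Siegel model of the Heisenberg group}, Monatsh. Math. (2020); arXiv:1510.06033.

\bibitem{Schmidt}
W.~M.~Schmidt, \emph{A metrical theorem in diophantine approximation}, Canad. J. Math. \textbf{12} (1960), 619--631.

\end{thebibliography}

\end{document}
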